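\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hol}{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title{Canonical pencils and the cube root of a sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pignatelli's classification of the minimal
surfaces of general type with a canonical pencil and $K^2\leq 4\chi-8$.
Their equations in a toric $4$-fold are obtained by completing the cube
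in the binary sextic of the genus $2$ pencil.

We also correct the number of moduli, which is $4\chi+3$ for each of the
three values of $K^2$, as soon as $\chi\geq 11$.
\end{abstract}

\maketitle

\section*{Introduction}

A minimal complex surface of general type can often be described
explicitly when its invariants $K^2$, $p_g$, $q$ and $\chi=1-q+p_g$ lie
near the boundary of the region allowed to them. Horikawa did this for
the Noether line $K^2=2p_g-4$ in \cite{horI}, and Ashikaga and Konno for
the Castelnuovo line $K^2=3p_g-7$ in \cite{ak}.

Here we consider surfaces whose canonical image is a curve. The Stein
factorisation of the canonical map is then called the \emph{canonical
pencil}, and the pencil is \emph{free} if it is a morphism. Beauville
\cite{bea} showed that for $\chi>20$ it is free and of genus at most $5$.
For free canonical pencils of genus $2$, Xiao \cite{xiao} proved the
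sharp inequality
$$K^2\geq 4p_g-6\geq 4\chi-10.$$
Pignatelli \cite{pig} then classified the surfaces with
$K^2\leq 4\chi-8$, apart from finitely many families. The purpose of this
note is to give a simpler proof of his theorem.

\begin{teo}[Pignatelli]\label{g=2}
For positive integers $K^2,\chi$ let $\PP:=\Proj(\Sym V)$, where
$$
V:=\hol_{\PP^1}(1)x_0\oplus\hol_{\PP^1}(\chi)x_1\oplus
\hol_{\PP^1}(K^2-2\chi+8)y\oplus\hol_{\PP^1}(K^2-\chi+7)z
$$
and $x_0,x_1,y,z$ have weights $1,1,2,3$. Consider the complete
intersections $X=\{Q=G=0\}\subset\PP$, with
\begin{equation}\label{QG}
Q=x_0^2+q_xx_1^2+q_yy,\qquad
G=z^2+\sum_{i+j+2k=6}G_{ijk}x_0^ix_1^jy^k,
\end{equation}
the coefficients being forms on $\PP^1$.
\begin{enumerate}
\item Let $S$ be a minimal surface of general type with invariants
$K^2\leq 4\chi-8$ and a free canonical pencil of genus $2$. Then $q(S)=0$
and the base of the pencil is $\PP^1$.
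\item If in addition $K^2\leq 4\chi-10$ or $K^2<5(\chi-3)$, then $S$ is
birational to such an $X$ with only canonical singularities.
\item Conversely, let $K^2,\chi$ be any positive integers and let $X$
have only canonical singularities. Its minimal resolution $S$ is a regular
minimal surface of general type with invariants $K^2,\chi$. The projection
to $\PP^1$ is a genus $2$ fibration, and its composition with the Veronese
map $\PP^1\to\PP^{\chi-2}$ is the canonical map of $S$.
\item If $\chi\geq3$, as is automatic when $K^2\leq4\chi-8$, this $X$ is
the canonical model of $S$ except when $(K^2,\chi)=(2,3)$.
\item Let $\chi\geq 11$ and $4\chi-10\leq K^2\leq 4\chi-8$. In the moduli
space of minimal surfaces of general type with these invariants, those
with a canonical pencil form an irreducible closed subset of dimension
$4\chi+3$.
\end{enumerate}
\end{teo}

Part (5) differs from the statement in \cite{pig} in two ways. The bound
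$\chi\geq11$ replaces $\chi\gg0$. Moreover the dimension is given there as
$12\chi-2K^2-15$. That number equals $4\chi+3$ for $K^2=4\chi-9$, and is
incorrect in the other two cases: see Proposition~\ref{moduli} and
Remark~\ref{check}. The extra hypothesis in (2) cannot be dropped, by the
examples at the end of \cite{pig}.

Pencils of higher genus are excluded in \cite{pig} by Beauville's theorem
and by inequalities of Sun (see \cite{sun}). A few lines of intersection
theory are enough, and give the following effective form of the second
result of \cite{pig}.

\begin{teo}\label{allgenera}
Let $S$ be a minimal surface of general type with a canonical pencil,
$K^2\leq4\chi-8$ and $\chi\geq11$. Then the pencil is free of genus $2$,
and $S$ is as in Theorem~\ref{g=2}(2).
\end{teo}

The heart of the matter is part (2). Its proof in \cite{pig}, the only one
we know of, determines the splitting type of the rank $3$ bundle of
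relative bicanonical forms. For this it studies the algebras of a section
of a conic bundle and of the double of that section, lifts the equation of
the branch curve to a cubic with denominators, and solves the congruences
expressing that this cubic has no poles on the conic bundle.

We start from the same general description of genus $2$ fibrations, due to
Catanese and Pignatelli \cite{cp}, and otherwise use only textbook results.
But we clear denominators at once and work, like Horikawa \cite{horP} and
Xiao \cite{xiao}, with a sextic $a_0x^6+a_1x^5+\dots+a_6$ whose
coefficients live on the base. Part (2) reduces to the assertion that $a_0$
divides $a_1$. The sextic is very close to a cube along a divisor $\tau$ of
large degree, and this makes
\begin{equation}\label{cubic}
5a_1^3-18a_0a_1a_2+27a_0^2a_3
\end{equation}
vanish on $2\tau$. The hypothesis $K^2<5(\chi-3)$ says exactly that the
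degree of \eqref{cubic} is smaller than that of $2\tau$. So $a_0$ divides
$a_1^3$. Since $\deg a_0\leq2$, only the case of a double root is left, and
a second count of degrees settles it.

The algebra involved is classical. Completing the cube is a simple case of
the approximate roots of Abhyankar and Moh \cite{am}. The expression
\eqref{cubic} is the leading coefficient of a covariant of the sextic, and
the vanishing of covariants when a genus $2$ curve breaks into two elliptic
curves was studied, for other purposes, by Cl\'ery, Faber and van der Geer
\cite{cfg}. The idea of restricting the branch curve to the section given
by the fixed part of $|K|$, which here means looking at $a_0$, belongs to
\cite{xiao} and \cite{pig}. The passage from $Q$ to $G$ and the map to a
Hirzebruch surface also come from \cite{pig}; for the latter see the
earlier examples of Catanese \cite{cat99}.

Section~\ref{families} computes the invariants and the moduli of the
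surfaces \eqref{QG}. Section~\ref{preliminaries} introduces the sextic.
Section~\ref{leading} deduces Xiao's inequality from its leading
coefficient. In Section~\ref{root} we complete the cube and prove the two
theorems.

\section{The complete intersections}\label{families}

Throughout the paper we put
$$p:=\chi-1,\qquad \Theta:=K^2-4\chi+10.$$
The $4$-fold $\PP$ is the quotient of
$\Omega:=(\CC^2\setminus0)\times(\CC^4\setminus0)$ by the torus
$\TT=(\CC^*)^2$ acting with weights
$$
\begin{array}{cccccc}
t_0&t_1&x_0&x_1&y&z\\ \hline
1&1&-1&-(p+1)&-(2p+\Theta)&-(3p+\Theta)\\
0&0&1&1&2&3
\end{array}
$$
Thus $\deg q_x=2p$, $\deg q_y=2p-2+\Theta$ and
\begin{equation}\label{degG}
\deg G_{ijk}=(k-2)\Theta+6-2k-ip.
\end{equation}
The equations \eqref{QG} show that $x_1$ and $y$ have no common zero on
$X$. In particular $\TT$ acts freely over all points of $X$ outside the
section $\Sigma:=\{x_0=x_1=z=0\}$.

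\begin{prop}\label{invariants}
Let $K^2,\chi>0$, let $X$ have only canonical singularities and let $S$ be
its minimal resolution. Then $p\geq1$, and:
\begin{enumerate}
\item[(a)] $f\colon S\to\PP^1$ is a relatively minimal genus $2$ fibration
with relative canonical algebra $(\Sym V)/(Q,G)$;
\item[(b)] $q(S)=0$, $p_g(S)=p$, and the canonical map is $f$ followed by
the map given by $|\hol_{\PP^1}(p-1)|$;
\item[(c)] $K_S^2=K^2$, and $K_X$ is nef (resp.\ ample) if and only if
$2p-2$ and $2p-4+\Theta$ are both nonnegative (resp.\ positive).
\end{enumerate}
\end{prop}

\begin{proof}
If $p=0$ then $\Theta\geq7$, so $G\in(y,z)^2$ by \eqref{degG}, and $X$
would be singular along a curve. Hence $p\geq1$.

The general fibre of $X$ is smooth, since $X$ is normal, and connected,
since it is a complete intersection. So $Q$ does not factor on it, that is,
$q_y\neq0$. Eliminating $y$ shows that this fibre has genus $2$.

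We claim that $X\cap\Sigma$, which is finite as $q_y\neq0$, is empty. Near
one of its points $X$ is the quotient of $\{Q=G=0,\ y=1\}$ by the
involution $(t,x_0,x_1,z)\mapsto(t,-x_0,-x_1,-z)$. The fixed point is
isolated, and the involution changes the sign of the residue of
$dt\,dx_0\,dx_1\,dz/QG$, which generates the dualising sheaf. So $K_X$ would
not be Cartier, whereas canonical surface singularities are Gorenstein.

Therefore $X$ lies in the smooth locus of $\PP$, and adjunction gives
$\omega_{X|\PP^1}=\hol_X(1)$. As $X$ is a complete intersection and
$S\to X$ is crepant, (a) follows. In particular
$f_*\omega_S=\hol(-1)\oplus\hol(p-1)$. Together with
$R^1f_*\omega_S=\hol(-2)$ this gives (b).

Finally, $x_1^2$ and $y$ span a subbundle
$E=\hol(2p-2)\oplus\hol(2p-4+\Theta)$ of $f_*\omega_S^2$. They define a
finite morphism $\phi\colon X\to\Proj(\Sym E)$ of degree $4$ with
$\phi^*\hol(1)=\omega_X^2$. So $K_X^2=\deg E=K^2$, and $K_X$ is nef or
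ample exactly when $E$ is.
\end{proof}

\begin{prop}\label{moduli}
If $0\leq\Theta\leq2$ and $p\geq7$, the surfaces $X$ with canonical
singularities give a nonempty irreducible subset of the moduli space, of
dimension $4p+7=4\chi+3$.
\end{prop}

\begin{proof}
By \eqref{degG}, $G$ does not involve $x_0$, and the coefficients of
$x_1^6$, $x_1^4y$, $x_1^2y^2$, $y^3$ have degrees $6-2\Theta$, $4-\Theta$,
$2$, $\Theta$. So the pairs $(Q,G)$ form an affine space of dimension
$$(2p+1)+(2p-1+\Theta)+(16-2\Theta)=4p+16-\Theta.$$
Let $U$ be the open subset where $X$ has canonical singularities. The linear
systems spanned by the $Q$'s and by the $G$'s have no base points on
$\Omega\setminus\{x_1=y=0\}$, so by Bertini's theorem the preimage in
$\Omega$ of a general $X$ is smooth. Moreover $X$ misses $\Sigma$ when $q_y$
and $G_{003}$ are coprime. Hence the general $X$ is smooth and
$U\neq\emptyset$. By Proposition~\ref{invariants}(c) all members of $U$ are
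canonical models.

Let $\Gamma$ be the group of substitutions
$$
t\mapsto At,\qquad x_i\mapsto\lambda_ix_i,\qquad
y\mapsto\lambda_2y+sx_1^2,\qquad z\mapsto\lambda_3z,
$$
where $A\in GL_2(\CC)$, $\lambda_i\in\CC^*$ and $s$ is a form of degree
$2-\Theta$. The group $\Gamma/\TT$ has dimension $9-\Theta$, and it acts on
$U$ once the equations are rescaled to the form \eqref{QG}. Its stabilisers
embed in the finite groups $\Aut X$. It remains to see that its orbits are
the isomorphism classes, for then there are $(4p+16-\Theta)-(9-\Theta)$
moduli.

An isomorphism between two members of $U$ respects the canonical pencils,
so we may assume that it lies over the identity of $\PP^1$. It then induces
an isomorphism of relative canonical algebras. This commutes with the
hyperelliptic involutions, so it rescales $z$. Both algebras have
$\hol(1)x_0\oplus\hol(p+1)x_1$ in degree $1$, and in degree $2$
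$$\hol(p+2)x_0x_1\oplus\hol(2p+\Theta)y\oplus\hol(2p+2)x_1^2.$$
For reasons of degree $x_1\mapsto\lambda_1x_1$,
$y\mapsto\lambda_2y+sx_1^2$ and $x_0\mapsto\lambda_0x_0+s'x_1$. Here $s'=0$,
because neither quadric contains $x_0x_1$. We obtain an element of $\Gamma$,
and it carries one pair of equations to the other since there is no relation
between $x_1$ and $y$.
\end{proof}

\begin{remark}\label{check}
For $\Theta=2$ the map $\phi$ is a bidouble cover of $\PP^1\times\PP^1$, as
in \cite{cat99}, with branch curves of bidegrees $(1,2p)$, $(3,2)$ and
$(1,0)$. Counting these curves modulo automorphisms gives again
$(4p+1)+11+1-6=4p+7$. The formula of \cite{pig} would give $4p+5$.
\end{remark}

\section{Genus 2 fibrations and their sextics}\label{preliminaries}

Let $f\colon S\to B$ be a relatively minimal genus $2$ fibration over a
curve of genus $b$, and let $\R=\bigoplus_d f_*\omega_{S|B}^d$ be its
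relative canonical algebra. The surface $\Proj\R$ arises from $S$ by
contracting the $(-2)$-curves in the fibres, so it has canonical
singularities. We use the following description of $\R$, valid for every
such fibration: see \cite{cp}, Lemmas 4.1 and 4.3 with their proofs,
Proposition~4.8 and Theorem~4.13.

\begin{teo}[Catanese--Pignatelli]\label{structure}
There are an effective divisor $\tau$ on $B$ and a line subbundle
$N\subset\R_3$, with $N\cong\det\R_1\otimes\hol_B(\tau)$ and
$$\deg\R_1=\chi+1-b,\qquad \deg\tau=K^2-2\chi+6-6b,$$
having the following property. Let $\hol$ be the local ring of $B$ at a
point, $T$ a local equation of $\tau$, $x_0,x_1$ a local basis of $\R_1$ and
$z$ a local generator of $N$. Then the stalk of $\R$ is
$$
\hol[x_0,x_1,\eta,z]/(T\eta-r,\ z^2-u\eta^3-g_2\eta^2-g_4\eta-g_6),
$$
where $\eta$ has degree $2$, $u\in\hol$ is a unit, and
$r,g_i\in\hol[x_0,x_1]$ are forms of degrees $2$ and $i$.
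\end{teo}

Outside $\tau$ the generator $\eta$ is redundant, and one may take $r=0$.
At every point we can eliminate it by clearing denominators:
\begin{equation}\label{sextic}
\Phi:=T^3z^2=ur^3+Tg_2r^2+T^2g_4r+T^3g_6\ \in\ (r,T)^3.
\end{equation}
Thus the squaring map on $N$ gives a global binary sextic
$$\Phi\colon N^2(-3\tau)\cong(\det\R_1)^2(-\tau)\longrightarrow\Sym^6\R_1.$$
At the generic point of $B$ it has no multiple factor, the general fibre
being smooth. We write locally $\Phi=\sum a_ix_0^{6-i}x_1^i$ and
$r_0=r(1,0)$.

\begin{lem}\label{a0}
At a point of $\tau$ the following hold.
\begin{enumerate}
\item[(a)] Either $a_0$ and $r_0$ are both units, or $a_0$ vanishes to order
at least $3$.
\item[(b)] If $a_0$ is identically zero, then $T^2$ divides $a_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Evaluate \eqref{sextic} at $(x_0,x_1)=(1,0)$. We get $a_0\in(r_0,T)^3$ and
$a_0\equiv ur_0^3\bmod T$, whence (a). If $a_0=0$, the same equation shows
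that $r_0/T$ is integral over $\hol$, so $T$ divides $r_0$. Then
$r\in(x_1,T)$ and $\Phi\in(x_1,T)^3$, whence (b).
\end{proof}

\section{The leading coefficient and Xiao's inequality}\label{leading}

Our aim in this section and the next is the following statement.

\begin{teo}\label{main}
Let $S$ be a minimal surface of general type with a free canonical pencil
$f\colon S\to B$ of genus $2$, and let $\Theta\leq2$. Then $q=b=0$ and
$\Theta\geq0$. If $\Theta=0$ or $p>\Theta+4$, then
$\R\cong(\Sym V)/(Q,G)$ with $Q$ and $G$ as in \eqref{QG}.
\end{teo}

We begin with Xiao's inequality, in a form which does not assume that $K_S$
is nef.

\begin{prop}\label{xiao}
Let $f\colon S\to B$ be a relatively minimal genus $2$ fibration through
which the canonical map factors. If $K^2>0$ and $\chi\geq3$, then
$\Theta\geq6q+4b$.
\end{prop}

\begin{proof}
By assumption there is a line subbundle $L\subset\R_1$ with
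$H^0(L\otimes\omega_B)=H^0(\omega_S)$. Put $M:=\R_1/L$. Since $p_g>q\geq b$,
the bundle $L\otimes\omega_B$ is nonspecial, and Riemann--Roch gives
$$\deg L=p_g+1-b,\qquad \deg M=1-q.$$
Choose the local bases of $\R_1$ so that $x_1$ generates $L$. Then the
coefficients $a_0$ glue to a section of $M^6\otimes(\det\R_1)^{-2}(\tau)$,
a line bundle of degree
$$6(1-q)-2(\chi+1-b)+\deg\tau=\Theta-6q-4b.$$
So it suffices to show that $a_0\neq0$.

Otherwise the $a_1$ glue to a section of
$$M^5\otimes L\otimes(\det\R_1)^{-2}(\tau)=M^4\otimes(\det\R_1)^{-1}(\tau).$$
It is nonzero because $x_1^2\nmid\Phi$, and it vanishes on $2\tau$ by
Lemma~\ref{a0}(b). Taking degrees,
$$(\chi-3)+(4q-b)+\deg\tau\leq0.$$
All three summands are nonnegative, so $\chi=3$, $q=b=0$ and $\tau=0$. The
formula for $\deg\tau$ then gives $K^2=0$, a contradiction.
\end{proof}

\begin{cor}\label{setup}
Let $S$ be as in Theorem~\ref{main}. Then $q=b=0$, $\Theta\geq0$ and
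$$\R_1=\hol_{\PP^1}(1)x_0\oplus\hol_{\PP^1}(p+1)x_1.$$
The divisor $\tau$ is defined by a form $T$, the coefficients $a_i$ are
forms, and
$$\deg T=2p-2+\Theta,\qquad \deg a_i=\Theta+ip.$$
Moreover $a_0\neq0$, and $a_0$ and $r_0$ are units at every point of $\tau$.
\end{cor}

\begin{proof}
From $0<K^2\leq4\chi-8$ we get $\chi\geq3$, so Proposition~\ref{xiao}
applies and gives $q=b=0$ and $\Theta\geq0$. In its proof $L=\hol(p+1)$ and
$M=\hol(1)$, so $\Ext^1(M,L)=0$ and $\R_1$ splits. The degrees follow. The
nonzero form $a_0$ has degree at most $2$, so the last claim is
Lemma~\ref{a0}(a).
\end{proof}

\section{Completing the cube}\label{root}

\begin{lem}\label{cube}
Let $\hol$ be a $\CC$-algebra, $T\in\hol$, and let $\rho\in\hol[x]$ be monic
of degree $2$. Suppose that
$$\Psi=x^6+c_2x^4+c_3x^3+c_4x^2+c_5x+c_6$$
belongs to $(\rho,T)^3$. Then
$$\rho\equiv x^2+\frac{c_2}3\bmod T,\qquad T^2\mid c_3,\qquad
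T^3\mid c_5-\frac{c_2c_3}3.$$
\end{lem}

\begin{proof}
Put $w:=x^2+c_2/3$. Modulo $T$ the monic sextic $\rho^3$ divides $\Psi$,
hence equals it. The coefficients of $x^5$ and $x^4$ give $\rho\equiv w$, so
$\Psi\in(w,T)^3$. Since $w$ and $T$ are even in $x$, the odd part of $\Psi$
is $x$ times an element of the ideal $(w,T)^3$ of the polynomial ring
$\hol[x^2]=\hol[w]$. This element is $c_3w+(c_5-c_2c_3/3)$.
\end{proof}

We return to the situation of Corollary~\ref{setup}. At a point of $\PP^1$
we regard forms as functions, dividing them by powers of a linear form which
does not vanish there. Set
$$\Psi(x):=\frac1{a_0}\,\Phi\Bigl(x-\frac{a_1}{6a_0},\,1\Bigr)
=x^6+c_2x^4+c_3x^3+c_4x^2+c_5x+c_6.$$
At each point of $\tau$, as $a_0$ and $r_0$ are units, \eqref{sextic} shows
that Lemma~\ref{cube} applies to $\Psi$, with
$\rho=r(x-a_1/(6a_0),1)/r_0$.

\begin{prop}\label{divides}
If $\Theta=0$ or $p>\Theta+4$, then $a_0$ divides $a_1$.
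\end{prop}

\begin{proof}
If $\Theta=0$ then $a_0$ is a nonzero constant. So let $p>\Theta+4$.
Expanding $\Psi$ we find
$$27a_0^3c_3=5a_1^3-18a_0a_1a_2+27a_0^2a_3.$$
By Lemma~\ref{cube} this form is divisible by $T^2$, and its degree is
$$3p+3\Theta<4p-4+2\Theta=\deg T^2.$$
Hence $c_3=0$ and $a_0$ divides $a_1^3$. If $a_0$ has no multiple root, we
are done.

Otherwise $\Theta=2$, $p\geq7$, $a_0=\ell^2$ with $\ell$ linear, and
$a_1=\ell m$. Put
$$\Pi(x):=\ell^4\,\Phi(x/\ell,1)
=x^6+mx^5+a_2x^4+\ell a_3x^3+\dots+\ell^4a_6,$$
so that $\Pi(x-m/6)=\ell^6\Psi(x/\ell)$. Comparing the coefficients of $x$
we see that $\ell^5c_5$ is a form of degree $5p+5<6p=\deg T^3$. Since
$c_3=0$, it is divisible by $T^3$ by Lemma~\ref{cube}. So $c_5=0$ too, and
$\Pi(x-m/6)$ is even in $x$.

Now specialise to the zero of $\ell$. This even sextic then has the root
$m/6$ with multiplicity at least $4$, hence also the root $-m/6$ with
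multiplicity at least $4$. The two roots must coincide, so $\ell$ divides
$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first claim is in Corollary~\ref{setup}. For the second, by
Proposition~\ref{divides} we may replace $x_0$ by $x_0+\frac{a_1}{6a_0}x_1$,
and so assume $a_1=0$. Since $\deg\tau\leq2p$, there is a form $q_x$ of
degree $2p$ whose restriction to the scheme $\tau$ is $c_2/3=a_2/(3a_0)$. By
Lemma~\ref{cube}, at every point of $\tau$
$$x_0^2+q_xx_1^2=r/r_0+Tg=T(\eta/r_0+g)$$
for some quadratic form $g\in\hol[x_0,x_1]$. Put $q_y:=T$. Then
$$y:=-(x_0^2+q_xx_1^2)/q_y$$
is a regular map $\hol_{\PP^1}(2p+\Theta)\to\R_2$, which can take the place
of the local generator $\eta$ at all points of $\tau$. As
$N\cong\hol_{\PP^1}(3p+\Theta)$, we obtain a surjection $\Sym V\to\R$ whose
kernel contains $Q$.

Let $\A\subset\R$ be the subalgebra generated by $x_0,x_1,y$. Because of
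$Q$, the rank $7$ bundle $\A_6$ is spanned by the seven monomials
$x_0^ix_1^jy^k$ with $i\leq1$, so it is the direct sum of the corresponding
line bundles. By Theorem~\ref{structure}, $z^2$ lies in $\A_6$, and its
components give a relation $G$ as in \eqref{QG}. The surjection
$(\Sym V)/(Q,G)\to\R$ is an isomorphism outside $\tau$, where both sides are
free over $\hol[x_0,x_1]$ with basis $1,z$. Its source is torsion free, so it
is an isomorphism.
\end{proof}

The next argument refines the computation by which Beauville \cite{bea}
bounds the genus of a canonical pencil.

\begin{proof}[Proof of Theorem~\ref{allgenera}]
Numerically $K_S\equiv Z+aF$, where $Z$ is the fixed part of $|K_S|$, $F$ is
a general member of the pencil, and $a\geq p_g-1\geq\chi-2\geq9$. Both $K_S$
and $F$ are nef, and $K_SF>0$. From
\begin{equation}\label{beauville}
4a\geq4\chi-8\geq K_S^2=K_SZ+aK_SF
\end{equation}
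we get $K_SF\leq4$. Since $K_SF\geq aF^2$, it follows that $F^2=0$. So the
pencil is free, and $K_SF$ is $2$ or $4$ by adjunction.

Suppose $K_SF=4$. Then $ZF=4$, and $K_SZ=0$ by \eqref{beauville}. Take a
component $C$ of $Z$ with $CF>0$. It is a $(-2)$-curve, and its multiplicity
in $Z$ is at most $4$. Therefore
$$0=K_SC=ZC+aFC\geq-8+a>0,$$
which is absurd. So $F$ has genus $2$. As $p\geq10>\Theta+4$,
Theorem~\ref{main} shows that $\Proj\R$ is of the form \eqref{QG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{g=2}]
The inequality $K^2<5(\chi-3)$ is equivalent to $p>\Theta+4$. So (1) and (2)
follow from Theorem~\ref{main}, with $X=\Proj\R$.

By Proposition~\ref{invariants}, for (3) and (4) we only need the signs of
$2p-2$ and $2p-4+\Theta$, where $p\geq1$. If $p=1$, these numbers are $0$ and
$K^2$. If $p\geq2$, Proposition~\ref{xiao} applies to $S$ and gives
$\Theta\geq0$. In both cases $K_S$ is nef with $K_S^2>0$, which proves (3).
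For $p\geq2$, $K_X$ fails to be ample exactly when $p=2$ and $\Theta=0$,
which proves (4).

The subset in (5) is closed: in a family of minimal surfaces $p_g$ is locally
constant, so having a $2$-dimensional canonical image is an open condition.
By Theorem~\ref{allgenera} and (3) it is the subset of
Proposition~\ref{moduli}, which is irreducible of dimension $4\chi+3$.
\end{proof}

\end{document}
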